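\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{ex}[te]{Example}
\newenvironment{pf}{\noindent{\bf Proof. }}{\hfill$\Box$\par\vspace{2mm}}
\def\A{{\mathbb A}}\def\B{{\mathbb B}}\def\C{{\mathbb C}}\def\N{{\mathbb N}}
\def\P{{\mathbb P}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Lv{{\mathbb L}}
\def\I{{\mathcal I}}\def\J{{\mathcal J}}\def\CU{{\mathcal U}}
\def\CV{{\mathcal V}}\def\CW{{\mathcal W}}\def\CF{{\mathcal F}}
\def\fh{{\mathfrak h}}\def\fc{{\mathfrak c}}
\def\o{\omega}\def\k{\kappa}\def\l{\lambda}
\def\la{\langle}\def\ra{\rangle}
\def\rs{{\upharpoonright}}\def\cat{{}^{\smallfrown}}
\DeclareMathOperator{\rp}{rp}\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\Col}{Col}\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\ran}{ran}
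\DeclareMathOperator{\Fin}{Fin}\DeclareMathOperator{\Thr}{Th}

\begin{document}
\begin{center}
{\large\bf REDUCED POWERS OF COLLAPSING ALGEBRAS:\\ A CLASSIFICATION IN ZFC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\rp^n(\B)$ be the $n$-th iterate of the operation $\B\mapsto\B^\o/\Fin$.
For each $n\geq1$ we classify, in ZFC, the algebras $\ro(\rp^n(\Col(\l,\k)))$, $\k\l>\o$, by two explicit cardinal invariants. We show that
$$\ro(\rp^n(\Col(\l,\k)))\cong\Col(\o_1,(\k^{<\l})^\o)$$
holds if and only if either $\cf(\l)\leq\o_1$, or $\cf(\l)\leq\fc$ and $\fh(\rp^n(2))=\o_1$.
In all other cases the left-hand side is not isomorphic to any collapsing algebra.
Kurili\'c obtained this formula for $\cf(\l)\leq\fc$ from SCH and $\fh=\o_1$.
Thus SCH is never needed, and for $\cf(\l)=\o$ neither hypothesis is needed.
From a supercompact cardinal we also obtain a model of GCH in which, whenever $\cf(\l)>\fc$, different $n$ give non-isomorphic algebras.
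\end{abstract}

\section{Introduction}\label{S1}
The subject of this paper is the reduced power $\rp(\B)=\B^\o/\Fin$ of a Boolean algebra, together with its iterates $\rp^n(\B)$, $n\in\N=\{1,2,\dots\}$.
Let $\Col(\l,\k)$ be the completion of $\la{}^{<\l}\k,\supseteq\ra$. Under the assumption
\begin{itemize}
\item[$(\ast)$] {\it $\l$ is an infinite cardinal, $\k\geq2$ is a cardinal, and one of them is uncountable,}
\end{itemize}
we study the complete Boolean algebras
$$\A_n(\l,\k):=\ro(\rp^n(\Col(\l,\k))).$$

The problem of classifying them comes from Kurili\'c \cite{K}, who met such algebras in the study of posets of copies of ordinals.
The main theorem of that paper \cite[Theorem 7.1]{K} gives, for all $n\in\N$,
\begin{equation}\label{E1}
\A_n(\l,\k)\cong\Col(\o_1,(\k^{<\l})^\o)
\end{equation}
in two situations. In the first, SCH holds, $\fh=\o_1$ and $\cf(\l)\leq\fc$. In the second, ${\mathfrak b}={\mathfrak d}$, $0^\sharp$ does not exist and $\cf(\l)=\o$.
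Some instances are proved there from less. For $\cf(\l)>\o$ SCH is not used, and no additional hypothesis is used if $\cf(\l)=\o_1$ or, for example, if $\cf(\l)=\o$ and $(\k^{<\l})^\o=\k^{<\l}$ \cite[Theorems 5.4 and 6.9]{K}.

Several other results are close to our topic.
Distributivity of reduced powers was studied by Balcar and Hru\v s\'ak \cite{BH}.
The algebra $\rp(P(\o)/\Fin)$ has a tower of length $\o_1$ (Szyma\'nski and Zhou \cite{Szy}).
Under ${\mathfrak p}=\fc>\o_1$ its distributivity number is $\fc$, although it has no $\o_2$-closed dense tree (Dow \cite{Dow}; see \cite[Example 5.2]{K}).
Consistently, this number is $\o_1<\fh$ (Hern\'andez-Hern\'andez \cite{Her}).
For a singular $\mu$ of countable cofinality, Kojman and Shelah \cite{KS} proved in ZFC that a different quotient, $P(\mu)/[\mu]^{<\mu}$, collapses $\mu^\o$ to $\o_1$.

We solve the classification problem in ZFC for each fixed $n$.
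Let $\fh_n$ be the distributivity number of $\rp^n(2)$, so that $\o_1\leq\fh_n\leq\fh_1=\fh$, and put
\begin{equation}\label{E2}
\nu(\l,\k):=(\k^{<\l})^\o,\qquad
\rho_n(\l):=\begin{cases}
\o_1, & \text{if }\cf(\l)=\o;\\
\min\{\cf(\l),\fh_n\}, & \text{if }\o<\cf(\l)\leq\fc;\\
\cf(\l), & \text{if }\cf(\l)>\fc.
\end{cases}
\end{equation}
Our main result, Theorem \ref{main}, says that
$$\A_n(\l,\k)\cong\A_n(\l',\k')\iff\rho_n(\l)=\rho_n(\l')\text{ and }\nu(\l,\k)=\nu(\l',\k').$$
Moreover, (\ref{E1}) holds if $\rho_n(\l)=\o_1$, and otherwise $\A_n(\l,\k)$ is not isomorphic to any collapsing algebra.
In particular, for $\cf(\l)=\o$ formula (\ref{E1}) is a theorem of ZFC, and its validity for all $n$ and all $\l,\k$ with $\cf(\l)\leq\fc$ is {\it equivalent} to $\fh=\o_1$.
We also determine the distributivity number of $\A_n(\l,\k)$ and all the cardinals it collapses.

Section \ref{S3} introduces a preorder which handles all $n$ iterations at once, and Section \ref{S4} gives a sufficient condition for its completion to be a collapsing algebra.
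Sections \ref{S5} and \ref{S6} treat uncountable and countable cofinalities, and Section \ref{S7} contains the classification.
In Section \ref{S8} we let $n$ vary. Here the answer is complete only in a particular model: after the L\'evy collapse of a supercompact cardinal to $\o_2$, the number $n$ is a third invariant whenever $\cf(\l)>\fc$. We do not know whether ZFC proves this.

\section{Basic definitions and facts}\label{S2}
\noindent{\bf Preorders and forcing.}
We write $\ro(\P)$ for the Boolean completion of a preorder $\P$, and $\pi(\B)$ for the least size of a dense subset of $\B^+$.
A preorder is {\it $\theta$-closed} if its decreasing sequences of length $<\theta$ have lower bounds; {\it $\sigma$-closed} means $\o_1$-closed.
For a separative atomless $\P$, the {\it distributivity number} $\fh(\P)$ is the least number of open dense sets whose intersection is not dense.
It is a regular cardinal, equal to the least length of a new sequence of ordinals which $\P$ can add.

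A {\it projection} is an order-preserving surjection $e:\P\to\Q$ such that whenever $q\leq e(p)$ there is $p'\leq p$ with $e(p')\leq q$.
In that case the image of a $\P$-generic filter generates a $\Q$-generic filter, and every $\Q$-generic filter is obtained in this way in a further extension.
In statements about extensions, $\fc$ and $\fh_n$ denote the ordinals computed in the ground model $V$.

\begin{fac}\label{easton} (See \cite[Chapter 15]{Jech}.) Let $K_0\times K_1$ be generic for $\P\times\Q$.

(a) If $\theta>\o$ is regular, $|\P|<\theta$ and $\Q$ is $\theta$-closed, then $\theta$ is regular in $V[K_0][K_1]$, and every sequence of ordinals of length $<\theta$ from this model lies in $V[K_0]$.

(b) A set of ordinals lying in both $V[K_0]$ and $V[K_1]$ lies in $V$.
\end{fac}

\noindent{\bf Collapsing algebras.} We use the following two known statements.

\begin{fac}\label{mcaloon} (McAloon; see \cite[Theorem 3.1]{K}.)
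Let $\rho$ be regular and let $\P$ be a separative atomless $\rho$-closed preorder of size $\mu=\mu^{<\rho}$ which forces $|\mu|=\rho$. Then $\ro(\P)\cong\Col(\rho,\mu)$.
\end{fac}

\begin{fac}\label{normal} (\cite[Facts 2.4, 2.7 and 2.8]{K}.)
Let $\l\geq\o$, $\k\geq2$, $\theta=\cf(\l)$ and $\mu=\k^{<\l}$. Then $\mu^{<\theta}=\mu\geq\k\l$ and $\Col(\l,\k)\cong\Col(\theta,\mu)$. This algebra has density $\mu$ and forces $|\mu|=\theta$.
\end{fac}

\noindent{\bf Reduced powers.}
Let $X_n={}^n\o$. The {\it sections} of $A\subseteq X_{n+1}$ are the sets $A_{(k)}=\{s\in X_n:k\cat s\in A\}$.
The Fubini powers of $\Fin$ are given by $\I_0=\{\emptyset\}$ and
$$\I_{n+1}=\{A\subseteq X_{n+1}:A_{(k)}\in\I_n\text{ for all but finitely many }k\}.$$
Subsets of $X_n$ outside $\I_n$ are called {\it positive}. For $n\geq1$ all finite sets belong to $\I_n$.
By induction on $n$,
\begin{equation}\label{E3}
\rp^n(\B)\cong\B^{X_n}/\I_n,
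\end{equation}
because the kernel of the natural surjection $\B^{X_{n+1}}\to\rp(\B^{X_n}/\I_n)$ consists of the functions whose support is in $\I_{n+1}$.

Let $\P_n$ be the set of positive subsets of $X_n$, where $A\leq B$ iff $A\setminus B\in\I_n$.
Its antisymmetric quotient is $\rp^n(2)^+$, so $\fh_n=\fh(\P_n)$.
For $n\in\N$ the preorder $\P_n$ is separative, atomless and of size $\fc$. It is $\sigma$-closed and $\o_1\leq\fh_n\leq\fh$ (\cite{BH}; see \cite[Fact 2.5(a)]{K}).
A $\P_n$-generic filter is an ultrafilter on $X_n$ disjoint from $\I_n$.
The next fact is an instance of the base tree theorem \cite{BPS,BDH}; we recall the argument.

\begin{fac}\label{base}
$\P_n$ forces $|\fc|=\fh_n$, for each $n\in\N$.
\end{fac}
\begin{pf}
By induction on $n$, each positive set has a positive subset on which the restriction of $\I_n$ is isomorphic to $\I_n$: discard the sections which are not positive and shrink the others.
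So there is a maximal antichain such that below each of its members some $\fh_n$ open dense sets have no common element.
Gluing them, we get open dense sets $D_\alpha$, $\alpha<\fh_n$, with empty intersection.
Choose maximal antichains $W_\alpha\subseteq D_\alpha$, each refining the earlier ones.

By separativity, each condition is compatible with two members of some $W_\alpha$.
Repeating this along a binary tree of height $\o$, and using $\sigma$-closure and $\cf(\fh_n)>\o$, we see that each condition is compatible with $\fc$ members of some $W_\alpha$.
For a fixed $\alpha$ there are at most $\fc$ such conditions $A$, so to the pairs $\la A,\zeta\ra$, $\zeta<\fc$, we can assign distinct elements $w_\alpha(A,\zeta)\in W_\alpha$ compatible with $A$.
Put $g(\alpha)=\zeta$ if some $w_\alpha(A,\zeta)$ is in the generic filter.
By density, $g$ maps a subset of $\fh_n$ onto $\fc$. The cardinal $\fh_n$ is preserved by distributivity.
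\end{pf}

\section{The preorder {\boldmath$\Q_n(E)$}}\label{S3}
Let $n\in\N$, let $\B$ be a non-trivial Boolean algebra, and let $E$ be a dense subset of $\B^+$ containing $1$.
The elements of $\Q_n(E)$ are the functions $p:A\to E$ with $A\in\P_n$, and
$$p\leq q\iff\dom(p)\setminus\{i\in\dom(p)\cap\dom(q):p(i)\leq q(i)\}\in\I_n.$$
For $n=1$ and $E={}^{<\l}\k$ this is the preorder used in \cite{K}.
If $\CU$ is an ultrafilter on $X_n$, let $E^{X_n}/\CU$ denote the set $E^{X_n}$, preordered by: $s\leq_\CU t$ iff $\{i:s(i)\leq t(i)\}\in\CU$.

\begin{prop}\label{Q}
(a) $\Q_n(E)$ is separative and atomless, and its completion is isomorphic to $\ro(\rp^n(\B))$.

(b) Each decreasing sequence $\la p_k:k\in\o\ra$ in $\Q_n(E)$ has a lower bound $r$ such that for every $i\in\dom(r)$ there is $k$ with $r(i)=p_k(i)$.

(c) The map $p\mapsto\dom(p)$ is a projection onto $\P_n$, and $\Q_n(E)$ embeds densely in $\P_n\ast(\check E^{X_n}/\dot\CU)$, where $\dot\CU$ names the generic ultrafilter.
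\end{prop}
\begin{pf}
(a) Extend $p$ by zeros and take its class in $\B^{X_n}/\I_n$. This map preserves and reflects the order and has dense range, so (\ref{E3}) applies. There are no atoms because each positive set splits into two positive sets.

(b) Let $X_n=\{i_l:l\in\o\}$ and
$$\textstyle A_k=\{i\in\bigcap_{l\leq k}\dom(p_l):p_k(i)\leq\dots\leq p_0(i)\}\setminus\{i_l:l<k\}.$$
These sets decrease, have empty intersection, and satisfy $\dom(p_k)\setminus A_k\in\I_n$.
Since $\P_n$ is $\sigma$-closed, there is a positive $A\subseteq A_0$ with $A\setminus A_k\in\I_n$ for all $k$.
For $i\in A$ let $k(i)=\max\{k:i\in A_k\}$ and $r(i)=p_{k(i)}(i)$.
Then $r(i)\leq p_k(i)$ for $i\in A\cap A_k$, so $r\leq p_k$.

(c) If $A\leq\dom(p)$, then the restriction of $p$ to $A\cap\dom(p)$ is below $p$; so we have a projection.
Let $\bar p\in E^{X_n}$ be the extension of $p$ by the value $1$.
Since $A\Vdash\check B\in\dot\CU$ iff $A\setminus B\in\I_n$, the map $p\mapsto\la\dom(p),\check{\bar p}\ra$ preserves and reflects the order.
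Given a condition $\la A,\tau\ra$ of the iteration, by $\sigma$-closure there are $B\leq A$ and $t\in E^{X_n}$ with $B\Vdash\tau=\check t$.
The image of $t\rs B$ is below $\la A,\tau\ra$.
\end{pf}

\section{Reduced powers equivalent to collapsing algebras}\label{S4}
Almost disjoint coding was used in \cite[Theorem 6.3]{K} to collapse a successor cardinal to $\fh$.
If the algebra has $\o_1$ places where a code can be written, and each condition leaves almost all of them free, then the same idea collapses $\mu^\o$ directly to $\o_1$.

\begin{te}\label{crit}
Let $\mu\geq\o$ and let $\B$ be a non-trivial Boolean algebra with $\pi(\B)\leq\mu^\o$. Suppose that $a_{\xi,\zeta}\in\B$, for $\xi<\o_1$ and $\zeta<\mu$, satisfy

(i) $a_{\xi,\zeta}\wedge a_{\xi,\zeta'}=0$ whenever $\zeta\neq\zeta'$;

(ii) if $b\in\B^+$, then for all but countably many $\xi$ we have $\forall\zeta<\mu\;(b\wedge a_{\xi,\zeta}>0)$.

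\noindent
Then $\ro(\rp^n(\B))\cong\Col(\o_1,\mu^\o)$, for each $n\in\N$.
\end{te}
\begin{pf}
Fix a one-to-one enumeration $X_n=\{i_k:k\in\o\}$ and a bijection $c:{}^{<\o}\mu\to\mu$.
For $z\in{}^\o\mu$ define $f_z:X_n\to\mu$ by $f_z(i_k)=c(z\rs k)$.
For $\xi<\o_1$ let $u_{\xi,z}\in\B^{X_n}/\I_n$ be the class of $\la a_{\xi,f_z(i)}:i\in X_n\ra$.
If $z\neq z'$, then $f_z$ and $f_{z'}$ agree at only finitely many points, and (i) gives $u_{\xi,z}\wedge u_{\xi,z'}=0$.
So, for a generic filter $G$ on $(\B^{X_n}/\I_n)^+$,
$$g=\{\la\xi,z\ra:u_{\xi,z}\in G\}$$
is a partial function from $\o_1$ to $({}^\o\mu)^V$.

Let $z\in{}^\o\mu$ and let $b>0$ be the class of $\la b_i:i\in X_n\ra$.
As $X_n$ is countable, a single $\xi<\o_1$ works in (ii) for all non-zero $b_i$.
Then $b_i\wedge a_{\xi,f_z(i)}>0$ whenever $b_i>0$, so $b\wedge u_{\xi,z}>0$.
By density, $z\in\ran(g)$. Thus $g$ is onto.

Take a dense $E\subseteq\B^+$ with $1\in E$ and $|E|\leq\mu^\o$.
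The preorder $\Q_n(E)$ has size at most $\mu^\o$, and equality holds because for a suitable $\xi$ all the elements $u_{\xi,z}$ are non-zero.
By Proposition \ref{Q} it is separative, atomless and $\sigma$-closed, and by the above it forces $|(\mu^\o)^V|=\o_1$.
Now apply Fact \ref{mcaloon}.
\end{pf}

\section{{\boldmath$\l$}'s of uncountable cofinality}\label{S5}
In view of Fact \ref{normal}, throughout this section $\theta>\o$ is regular, $\mu=\mu^{<\theta}\geq\theta$, $n\in\N$ and $T=\la{}^{<\theta}\mu,\supseteq\ra$.
Then $\mu^\o=\mu$ and $\A_n(\theta,\mu)\cong\ro(\Q_n(T))$.
The power $T^{X_n}$, ordered coordinatewise, is $\theta$-closed. We identify its generic filters with functions $x:X_n\to{}^\theta\mu$.

\subsection{Collapse of cardinals}
We place the extension between two simpler ones, as is usual in term forcing arguments (see \cite{Cum}).
For $n=1$, the collapse of $\mu$ to $|\theta|$ in (d) is \cite[Theorem 5.1(a)]{K}.

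\begin{te}\label{sandwich}
(a) $|\Q_n(T)|=\pi(\A_n(\theta,\mu))=\mu$.

(b) The map $\la A,t\ra\mapsto t\rs A$ is a projection of $\P_n\times T^{X_n}$ onto $\Q_n(T)$. The filter induced by a generic $\CU\times x$ is
\begin{equation}\label{E4}
G=\{p\in\Q_n(T):\{i\in\dom(p):p(i)\subseteq x(i)\}\in\CU\},
\end{equation}
and $V[\CU]\subseteq V[G]\subseteq V[\CU][x]$.

(c) All sequences of ordinals of length $<\min\{\fh_n,\theta\}$ from $V[G]$ lie in $V$. If $\theta>\fc$, then those of length $<\theta$ lie in $V[\CU]$, and $\theta$ is regular in $V[G]$.

(d) $|\mu|^{V[G]}=|\theta|^{V[\CU]}=\rho_n(\theta)$.
\end{te}
\begin{pf}
(a) We have $|\Q_n(T)|\leq\mu^\o=\mu$, and the constant functions with values $\la\zeta\ra$, $\zeta<\mu$, form an antichain.

(b) The map is order-preserving and onto. Suppose that $q\leq t\rs A$.
The set $A'=\{i\in A\cap\dom(q):q(i)\supseteq t(i)\}$ is positive. Let $t'$ agree with $q$ on $A'$ and with $t$ elsewhere.
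Then $\la A',t'\ra\leq\la A,t\ra$ and $t'\rs A'\leq q$.

If $\la A,t\ra$ is in the generic filter and $t\rs A\leq p$, then $p(i)\subseteq x(i)$ for all $i\in A$ outside a set from $\I_n$; so $p$ belongs to the right-hand side of (\ref{E4}).
Conversely, if $A=\{i\in\dom(p):p(i)\subseteq x(i)\}\in\CU$, let $t$ be $p$ on $A$ and $\emptyset$ elsewhere. Then $\la A,t\ra$ is in the generic filter and $t\rs A\leq p$.
Finally, $\CU=\{\dom(p):p\in G\}$.

(c) $\P_n$ adds no sequences of length $<\fh_n$, so the ground model poset $T^{X_n}$ is $\min\{\fh_n,\theta\}$-closed in $V[\CU]$. This gives the first assertion. The second follows from Fact \ref{easton}(a).

(d) Put $g(\xi)=\zeta$ if there is $p\in G$ with $p(i)(\xi)=\zeta$ for all $i\in\dom(p)$. This is a partial function from $\theta$ to $\mu$.
Given a condition $p$ and $\zeta<\mu$, choose $\xi<\theta$ above the lengths of all $p(i)$, and extend each $p(i)$ so that it takes the value $\zeta$ at $\xi$.
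By density $g$ is onto, so $|\mu|^{V[G]}=|\theta|^{V[G]}$.
By (c), $\rho_n(\theta)$ is a cardinal in $V[G]$.
Either $\theta=\rho_n(\theta)$, or $\rho_n(\theta)=\fh_n<\theta\leq\fc$, and then $|\theta|^{V[\CU]}=\fh_n$ by Fact \ref{base}.
\end{pf}

\subsection{Boolean completions}
Part (a) of the next theorem is \cite[Theorem 5.4(a)]{K}.

\begin{te}\label{reduce}
(a) If $\theta=\o_1$, then $\A_n(\theta,\mu)\cong\Col(\o_1,\mu)$.

(b) In general, $\A_n(\theta,\mu)\cong\A_n(\rho_n(\theta),\mu)$.
\end{te}
\begin{pf}
(a) Apply Theorem \ref{crit} to $a_{\xi,\zeta}=\bigvee\{t\in T:\xi\in\dom(t)\land t(\xi)=\zeta\}$.

(b) We may assume that $\rho:=\rho_n(\theta)\neq\theta$, so that $\rho=\fh_n<\theta\leq\fc$.
Let $S={}^{<\rho}\mu$; then $|S|=|T|=\mu$.
Let $\CU$ be $\P_n$-generic. We work in $V[\CU]$ with the ground model trees $S$ and $T$, and put $\mu'=|\mu|^{V[\CU]}$.

No sequences of length $<\rho$ have been added. Hence $\rho$ is regular, $T$ is $\rho$-closed, and $S$ is still the full tree ${}^{<\rho}\mu$.
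It follows that $(\mu')^{<\rho}=|S|=\mu'$ and $\ro(S)\cong\Col(\rho,\mu')$.
The tree $T$ is separative, atomless and of size $\mu'$. It adds a surjection from $\theta$ onto $\mu$, and $|\theta|=\rho$ by Fact \ref{base}.
So $\ro(T)\cong\Col(\rho,\mu')$ by Fact \ref{mcaloon}.

Thus in $V[\CU]$ both $S$ and $T$ can be regarded as dense subsets of $\C^+$, for a single algebra $\C$.
Then $S^{X_n}/\CU$ and $T^{X_n}/\CU$ are dense in $(\C^+)^{X_n}/\CU$, so their completions are isomorphic.
Since this is forced by $\P_n$, the iterations $\P_n\ast(\check S^{X_n}/\dot\CU)$ and $\P_n\ast(\check T^{X_n}/\dot\CU)$ have isomorphic completions in $V$.
By Proposition \ref{Q} these completions are $\A_n(\rho,\mu)$ and $\A_n(\theta,\mu)$.
\end{pf}

The following theorem extends to all our algebras, in ZFC, the phenomenon found in \cite{Szy,Dow} for $\rp(P(\o)/\Fin)$.
The finiteness requirement in its proof is modelled on the gap constructions of Hausdorff and Luzin.

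\begin{te}\label{gap}
Every dense subset $D$ of $\A_n(\theta,\mu)^+$ contains a decreasing $\o_1$-sequence with meet $0$. In particular, $D$ is not $\o_2$-closed.
\end{te}
\begin{pf}
We identify conditions with their images in the completion. Any assertion about $p(i)$ includes the assertion that $i\in\dom(p)$.
By recursion we choose $p_\alpha\in\Q_n(T)$ and $d_\alpha\in D$, for $\alpha<\o_1$, such that

(1) $d_\alpha\leq p_\alpha$, and $p_\alpha\leq d_\beta$ for $\beta<\alpha$;

(2) there are no $\beta<\alpha$ and $i$ with $p_\alpha(i)\subseteq p_\beta(i)$;

(3) $F(\alpha,i):=\{\beta\leq\alpha:p_\beta(i)\subseteq p_\alpha(i)\}$ is finite, for each $i\in\dom(p_\alpha)$.

\noindent
At stage $\alpha$ we first find a condition $r$ below all $d_\beta$, $\beta<\alpha$, such that
\begin{equation}\label{E5}
\{\beta<\alpha:p_\beta(i)\subseteq r(i)\}\text{ is finite, for each }i\in\dom(r).
\end{equation}
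For $\alpha=0$ any $r$ will do.

If $\alpha=\gamma+1$, take $r\leq d_\gamma$ and shrink its domain so that $r(i)\supseteq p_\gamma(i)$ for all $i\in\dom(r)$.
If $\beta\leq\gamma$ and $p_\beta(i)\subseteq r(i)$, then $p_\beta(i)$ and $p_\gamma(i)$ are comparable, so $\beta\in F(\gamma,i)$ by (2). Hence (\ref{E5}) holds.

If $\alpha$ is a limit ordinal, apply Proposition \ref{Q}(b) to $\la p_{\alpha_k}:k\in\o\ra$, where the $\alpha_k$ increase to $\alpha$.
The resulting $r$ satisfies $r\leq p_{\beta+1}\leq d_\beta$ for all $\beta<\alpha$.
Each $r(i)$ equals $p_\gamma(i)$ for some $\gamma<\alpha$, and by (2) the set in (\ref{E5}) is $F(\gamma,i)$.

Since $\mu$ is uncountable and $\alpha$ is countable, for each $i\in\dom(r)$ there is $\zeta_i<\mu$ such that $r(i)\cat\zeta_i$ is not an initial segment of any $p_\beta(i)$, $\beta<\alpha$.
Let $p_\alpha(i)=r(i)\cat\zeta_i$ and choose $d_\alpha\in D$ below $p_\alpha$.
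Then (1) and (2) hold. If $\beta<\alpha$ and $p_\beta(i)\subseteq p_\alpha(i)$, the inclusion is proper, so $p_\beta(i)\subseteq r(i)$. Thus (3) follows from (\ref{E5}).

Suppose that some $q\in\Q_n(T)$ is below all $d_\alpha$.
For each $\alpha$ there is $i$ with $p_\alpha(i)\subseteq q(i)$, so for some $i$ the set $Z=\{\alpha:p_\alpha(i)\subseteq q(i)\}$ is uncountable.
Take $\alpha\in Z$ with $Z\cap\alpha$ infinite.
The nodes $p_\beta(i)$, $\beta\in Z$, are pairwise comparable, so (2) gives $Z\cap\alpha\subseteq F(\alpha,i)$. This contradicts (3).
\end{pf}

\section{{\boldmath$\l$}'s of countable cofinality}\label{S6}
A tree of height $\o$ has only countably many levels. Nevertheless, if it splits uncountably, it provides the $\o_1$ places required in Theorem \ref{crit}: the $\xi$-th place is the position following the first occurrence of $\xi$.

\begin{te}\label{countable}
If $(\ast)$ holds and $\cf(\l)=\o$, then for each $n\in\N$
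$$\A_n(\l,\k)\cong\Col(\o_1,(\k^{<\l})^\o).$$
\end{te}
\begin{pf}
Let $\mu=\k^{<\l}$. By $(\ast)$ and Fact \ref{normal} we have $\mu\geq\o_1$ and $\Col(\l,\k)\cong\Col(\o,\mu)$, and this algebra has density $\mu$.
For $\xi<\o_1$ and $\zeta<\mu$ define, in $\Col(\o,\mu)$,
$$\textstyle a_{\xi,\zeta}=\bigvee\{t\cat\la\xi,\zeta\ra:t\in{}^{<\o}\mu\land\xi\notin\ran(t)\}.$$
Suppose that $\xi\notin\ran(t)\cup\ran(t')$ and that $t\cat\la\xi,\zeta\ra$ and $t'\cat\la\xi,\zeta'\ra$ are comparable.
The first occurrence of $\xi$ is at the same position in both sequences, so $t=t'$ and $\zeta=\zeta'$. This proves condition (i) of Theorem \ref{crit}.

If $b>0$, choose $t\in{}^{<\o}\mu$ below $b$.
For all $\xi\in\o_1\setminus\ran(t)$ and $\zeta<\mu$, the node $t\cat\la\xi,\zeta\ra$ is below $b\wedge a_{\xi,\zeta}$.
So (ii) holds too, and Theorem \ref{crit} applies.
\end{pf}

\section{{\boldmath$\l$}'s of arbitrary cofinality}\label{S7}
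\begin{te}\label{main}
{\rm(ZFC)} Let $n\in\N$, let $\l,\k$ satisfy $(\ast)$, and let $\rho=\rho_n(\l)$ and $\nu=\nu(\l,\k)$ be given by (\ref{E2}).

(a) $\A_n(\l,\k)$ has density $\nu$, forces $|\nu|=\rho$, and is isomorphic to $\A_n(\rho,\nu)$.

(b) If $\l',\k'$ satisfy $(\ast)$, then $\A_n(\l',\k')\cong\A_n(\l,\k)$ iff $\rho_n(\l')=\rho$ and $\nu(\l',\k')=\nu$.

(c) If $\rho=\o_1$, then $\A_n(\l,\k)\cong\Col(\o_1,\nu)$. If $\rho>\o_1$, then $\A_n(\l,\k)$ is not isomorphic to any collapsing algebra.

(d) The distributivity number of $\A_n(\l,\k)$ is $\min\{\fh_n,\rho\}$. The cardinals it collapses are exactly those in $(\fh_n,\fc]\cup(\rho,\nu]$.
\end{te}
\begin{pf}
(a) If $\cf(\l)=\o$, then Theorems \ref{countable} and \ref{reduce}(a) give $\A_n(\l,\k)\cong\Col(\o_1,\nu)\cong\A_n(\o_1,\nu)$, and the rest follows from Fact \ref{normal}.
If $\theta=\cf(\l)>\o$, then by Fact \ref{normal} we have $\nu=\k^{<\l}$ and $\A_n(\l,\k)\cong\A_n(\theta,\nu)$. Apply Theorem \ref{sandwich}(a),(d) and Theorem \ref{reduce}(b).

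(b) By (a), the pair $\la\rho,\nu\ra$ can be read off from the algebra, and it determines the algebra.

(c) The first assertion follows from (a) and Theorem \ref{reduce}(a).
Let $\rho>\o_1$, so that $\cf(\l)>\o$, and suppose that $\A_n(\l,\k)\cong\Col(\l',\k')$.
Comparing (a) with Fact \ref{normal}, we get $(\k')^{<\l'}=\nu$ and $\cf(\l')=\rho$.
So the algebra has a dense subset isomorphic to ${}^{<\rho}\nu$. This subset is $\o_2$-closed, contrary to Theorem \ref{gap}.

(d) Let $G$ be generic and let $\CU\in V[G]$ be the $\P_n$-generic filter given by Proposition \ref{Q}(c).
No new sequences of ordinals of length $<\min\{\fh_n,\rho\}$ are added: use Proposition \ref{Q}(b) if $\cf(\l)=\o$, and Theorem \ref{sandwich}(c) otherwise.
On the other hand, $\P_n$ adds a new $\fh_n$-sequence. Also, the trace of $G$ on a dense set of size $\nu$ is a new set, which in $V[G]$ is the range of a $\rho$-sequence.
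This gives the distributivity number.

By (a), the cardinals above $\nu$ are preserved and those in $(\rho,\nu]$ are collapsed. Those in $(\fh_n,\fc]$ are collapsed by Fact \ref{base}.
If $\cf(\l)\leq\fc$, then $\rho\leq\fh_n$, and the cardinals $\leq\rho$ are preserved by distributivity.
If $\cf(\l)>\fc$, then by Theorem \ref{sandwich}(c) the models $V[G]$ and $V[\CU]$ have the same cardinals $\leq\rho$, and $\P_n$ preserves all cardinals outside $(\fh_n,\fc]$.
\end{pf}

\begin{cor}\label{sharp}
(a) Under $(\ast)$, formula (\ref{E1}) holds for a given $n$ iff either $\cf(\l)\leq\o_1$, or $\cf(\l)\leq\fc$ and $\fh_n=\o_1$.

(b) $\fh=\o_1$ iff (\ref{E1}) holds for all $n\in\N$ and all $\l,\k$ satisfying $(\ast)$ and $\cf(\l)\leq\fc$.
\end{cor}
\begin{pf}
The condition in (a) says that $\rho_n(\l)=\o_1$.
If $\fh=\o_1$, then $\fh_n=\o_1$ for all $n$.
If $\fh>\o_1$, then $\o_2\leq\fc$, and (\ref{E1}) fails for $n=1$ and $\l=\o_2$.
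\end{pf}

\begin{ex}\rm
In ZFC we have $\A_n(\o,\o_1)\cong\Col(\o_1,\fc)$ and $\A_n(\o,\aleph_\o)\cong\Col(\o_1,\aleph_\o^{\,\o})$.
If GCH holds below $\aleph_\o$ and $2^{\aleph_\o}=\aleph_{\o+2}$, as in \cite{Mag}, the second algebra is $\Col(\o_1,\aleph_{\o+2})$.
So SCH cannot be dropped from the explicit three-case version of (\ref{E1}) in \cite[Theorem 7.1]{K}, but its only role there is to evaluate $(\k^{<\l})^\o$.
\end{ex}

\begin{ex}\rm
In the model of \cite{Her} we have $\fh_2=\o_1<\fh_1$. There $\A_1(\o_2,2)$ is not isomorphic to a collapsing algebra, while $\A_2(\o_2,2)\cong\Col(\o_1,2^{\o_1})$.
\end{ex}

\section{Some extensions}\label{S8}
\paragraph{Invariance under reduced powers}
The following equivalence was obtained in \cite[Theorem 8.3(b)]{K} from $\fh=\o_1$.

\begin{cor}
{\rm(ZFC)} Under $(\ast)$, we have $\A_n(\l,\k)\cong\Col(\l,\k)$ for all $n\in\N$ (equivalently, for some $n\in\N$) iff $\cf(\l)=\o_1$.
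\end{cor}
\begin{pf}
If such an isomorphism exists, then $\Col(\l,\k)\cong\Col(\o_1,\nu(\l,\k))$ by Theorem \ref{main}(c), so $\cf(\l)=\o_1$ by Fact \ref{normal}. The converse follows from Fact \ref{normal} and Theorem \ref{reduce}(a).
\end{pf}

\paragraph{Different numbers of iterations}
By Theorem \ref{main}(a), $\rho$ and $\nu$ remain isomorphism invariants when $n$ varies, and if $\rho=\o_1$ the number $n$ plays no further role.
We show that for $\cf(\l)>\fc$ it can consistently be recovered from the algebra.

We need two known properties of the ideals $\I_n$, and include their proofs.
The first is related to the weak P-point property of generic ultrafilters (see \cite{BDR}).
The second expresses that Kat\v etov's hierarchy of Fubini powers is strict (see \cite{DSR}).

\begin{fac}\label{katetov}
(a) Let $m\in\N$ and let countably many non-principal ultrafilters on $X_m$ be given. Then each positive $B\subseteq X_m$ has a positive subset belonging to none of them.

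(b) If $0\leq n<m$, $A\subseteq X_n$ is positive and $\varphi:A\to X_m$, then $\varphi[A']\in\I_m$ for some positive $A'\subseteq A$.
\end{fac}
\begin{pf}
(a) The {\it columns} of $B$ are the sets $B\cap\{s\cat k:k\in\o\}$, $s\in X_{m-1}$.
By induction on $m$, whether a set is positive depends only on which of its columns are infinite.
List the infinite columns of $B$ without repetitions as $C_0,C_1,\dots$, with one-to-one enumerations $C_l=\{c_{l,k}:k\in\o\}$.
For an infinite $a\subseteq\o$ the set $B_a=\{c_{l,k}:k\in a\land l\leq k\}$ is positive, and $B_a\cap B_{a'}$ is finite if $a\cap a'$ is finite.
Let $a$ range over an uncountable almost disjoint family. Each non-principal ultrafilter contains at most one of the sets $B_a$, so one of them is as required.

(b) We use induction on $n$, for all $m$ at once. For $n=0$ the image is a singleton.
Let $A\subseteq X_{n+1}$ be positive and $n+1<m$. The set $K=\{k:A_{(k)}\notin\I_n\}$ is infinite.
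Put $\varphi_k(s)=\varphi(k\cat s)$, and let $K_0$ consist of those $k\in K$ for which the first coordinate of $\varphi_k$ has a constant value $l_k$ on some positive $C_k\subseteq A_{(k)}$.

{\it Case 1: $K_0$ is infinite.}
Since $n<m-1$, by the induction hypothesis we can shrink each $C_k$ so that the $l_k$-th section of $\varphi_k[C_k]$ is in $\I_{m-1}$.
Take an infinite $K'\subseteq K_0$ on which $k\mapsto l_k$ is constant or one-to-one.
Then $\bigcup_{k\in K'}\varphi_k[C_k]$ has only one non-empty section, or has all its sections in $\I_{m-1}$.

{\it Case 2: $K_0$ is finite.} Let $K'=K\setminus K_0$.
For $k\in K'$ the induction hypothesis gives a positive $C_k\subseteq A_{(k)}$ with $\varphi_k[C_k]\in\I_m$.
Remove from $C_k$ all $s$ for which $\varphi_k(s)(0)$ is less than $k$ or is the index of a positive section of $\varphi_k[C_k]$.
Since $k\notin K_0$, we have removed a finite union of sets from $\I_n$.
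Now each section of $\bigcup_{k\in K'}\varphi_k[C_k]$ is a finite union of sets from $\I_{m-1}$.

In both cases $A'=\{k\cat s:k\in K'\land s\in C_k\}$ works.
\end{pf}

Let $\theta$, $\mu$ and $T$ be as in Section \ref{S5}, and let $\J$ be an ideal on some $X_n$.
A sequence of functions $q_\gamma:X_n\to{}^\gamma\mu$, $\gamma<\theta$, is {\it $\J$-coherent} if $\{i:q_\gamma(i)\not\subseteq q_\delta(i)\}\in\J$ whenever $\gamma<\delta<\theta$.
A {\it thread} for it is a function $x:X_n\to{}^\theta\mu$ such that $\{i:q_\gamma(i)\not\subseteq x(i)\}\in\J$ for all $\gamma<\theta$.
Let $\Thr(\theta,\mu)$ be the statement: {\it $T$ forces that, for all $n$ and $\J$, every $\J$-coherent sequence has a thread.}

\begin{te}\label{differ}
Let $\theta>\fc$ be regular, let $\mu=\mu^{<\theta}\geq\theta$, and assume $\Thr(\theta,\mu)$.
If $1\leq n<m$, then $\Q_m(T)$ adds no filter which is $\Q_n(T)$-generic over $V$.
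Hence the algebras $\A_n(\theta,\mu)$, $n\in\N$, are pairwise non-isomorphic.
\end{te}
\begin{pf}
Suppose otherwise. By Theorem \ref{sandwich}(b) there is a generic $\CU\times y$ for $\P_m\times T^{X_m}$ such that, for the induced $\Q_m(T)$-generic filter $G$, the model $V[G]$ contains a $\Q_n(T)$-generic filter $H$.
Then $\CW=\{\dom(p):p\in H\}$ is a $\P_n$-generic ultrafilter on $X_n$.
We will find a ground model function mapping $\CW$ to $\CU$, and contradict Fact \ref{katetov}(b).

Note that $V[\CU][y]$ has no new reals and that $\theta$ is regular in it.
For each $\gamma<\theta$ the filter $H$ contains a function $q:X_n\to{}^\gamma\mu$: take a member of $H$ all of whose values have length $\geq\gamma$, truncate the values, and extend the result arbitrarily to $X_n$.
Say that $x:X_n\to{}^\theta\mu$ {\it represents} $H$ if $\{i\in\dom(p):p(i)\subseteq x(i)\}\in\CW$ for all $p\in H$.

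{\it Claim.} For each $B\in\CU$, some $x^B\in V[y\rs B]$ represents $H$.

{\it Proof of Claim.}
The elements of $T^B$ whose values all have the same length form a dense set isomorphic to ${}^{<\theta}(\mu^\o)\cong T$.
So $V'=V[y\rs B]$ is a $T$-generic extension of $V$, and $\CU$ is $\P_m$-generic over $V'$.
Since $B\in\CU$, formula (\ref{E4}) shows that $G$, and therefore $H$, belongs to $V'[\CU]$.
Let $\dot H\in V'$ be a name for $H$, and let $\dot\CW$ name the set of domains of members of $\dot H$.

For each $\gamma<\theta$ there is $C_\gamma\in\CU$ forcing over $V'$ that $\dot H$ is a filter, that $\dot\CW$ is an ultrafilter disjoint from $\I_n$, and that a particular function $X_n\to{}^\gamma\mu$ is in $\dot H$.
Since $\theta>\fc$ is regular in $V'[\CU]$, one $C\in\CU$ works for cofinally many $\gamma$ and, by truncation, for all $\gamma$.
In $V'$ choose $q_\gamma:X_n\to{}^\gamma\mu$ with $C\Vdash\check q_\gamma\in\dot H$, for $\gamma<\theta$, and let
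$$\J=\{N\subseteq X_n:C\Vdash\check N\notin\dot\CW\}.$$
This is an ideal disjoint from $\CW$.
For $\gamma<\delta$, the condition $C$ forces that $q_\gamma$ and $q_\delta$ have a common extension in $\dot H$, and hence that $\{i:q_\gamma(i)\subseteq q_\delta(i)\}\in\dot\CW$.
So the sequence is $\J$-coherent, and it has a thread $x^B\in V'$.
If $p\in H$ and $\gamma$ exceeds the lengths of all $p(i)$, then $p$ and $q_\gamma$ have a common extension in $H$. Thus $p(i)\subseteq q_\gamma(i)\subseteq x^B(i)$ on a set from $\CW$. The Claim is proved.

Let $x=x^{X_m}\in V[y]$ and let $B\in\CU$.
Since both $x$ and $x^B$ represent $H$, the sets $\{i:x(i)\rs\gamma=x^B(i)\rs\gamma\}$, $\gamma<\theta$, belong to $\CW$.
They are decreasing subsets of a countable set, so they are eventually constant. Therefore $x$ and $x^B$ agree on a set from $\CW$.
Defining
$$\CF_i=\{B\subseteq X_m:x(i)\in V[y\rs B]\},\quad\text{for }i\in X_n,$$
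we obtain
\begin{equation}\label{E6}
\forall B\in\CU\;\;\{i\in X_n:B\in\CF_i\}\in\CW.
\end{equation}
The sequence $\la\CF_i:i\in X_n\ra$ is defined in $V[y]$ and is coded by a subset of $\fc<\theta$, so it belongs to $V$.
Each $\CF_i$ contains $X_m$ and is upward closed. If $B,B'\in\CF_i$, then $B\cap B'\in\CF_i$, by Fact \ref{easton}(b) applied over $V[y\rs(B\cap B')]$.
So $\CF_i$ is a proper filter for each $i$ in $A_0:=\{i:x(i)\notin V\}$.

By $\sigma$-closure, $x\rs(X_n\setminus A_0)\in V$.
Hence the conditions $p$ such that $p(i)\not\subseteq x(i)$ for all $i\in\dom(p)\setminus A_0$ form a dense set in $V$.
One of them is in $H$ and, since $x$ represents $H$, we get $A_0\in\CW$.

In $V$ choose ultrafilters $\CV_i\supseteq\CF_i$, for $i\in A_0$.
By Fact \ref{katetov}(a) and genericity, some $B\in\CU$ belongs to no non-principal $\CV_i$.
So, by (\ref{E6}), the set $A_1=\{i\in A_0:\CV_i\text{ is principal}\}$ is in $\CW$.
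Define $\varphi:A_1\to X_m$ by $\{\varphi(i)\}\in\CV_i$.
Then $\varphi\in V$, and (\ref{E6}) gives $\varphi^{-1}[B]\in\CW$ for all $B\in\CU$.
By Fact \ref{katetov}(b) and the genericity of $\CW$, there is $A\in\CW$ with $A\subseteq A_1$ and $\varphi[A]\in\I_m$.
Now $B=X_m\setminus\varphi[A]$ is in $\CU$, while $\varphi^{-1}[B]\cap A=\emptyset$. This is a contradiction.
\end{pf}

The hypothesis $\Thr(\theta,\mu)$ is obtained by a standard lifting argument, of the kind used by Lambie-Hanson \cite{LH} for the indestructible narrow system property. For the facts on lifting embeddings see \cite{Cum}.

\begin{prop}\label{threads}
Let $\chi$ be supercompact in a model $V_0$, let $g$ be generic for the L\'evy collapse $\Lv$ of $\chi$ to $\o_2$ with countable conditions, and let $V=V_0[g]$.
Then in $V$ we have $\Thr(\theta,\mu)$ for all regular $\theta\geq\o_2$ and all $\mu=\mu^{<\theta}\geq\theta$.
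\end{prop}
\begin{pf}
Let $z:\theta\to\mu$ be $T$-generic over $V$.
Take $j:V_0\to M$ with critical point $\chi$, such that $j(\chi)>\mu$ and $M$ is closed under $\mu$-sequences.
Then $M[g]$ is closed under $\mu$-sequences in $V$, so it contains $T$ and a bijection $e:\mu\to T$.
Write $j(\Lv)=\Lv\times\Lv'$.
In $M[g]$ one factor of $\Lv'$ has completion $\Col(\o_1,\mu)$, and $\ro(T\times{}^{<\o_1}\mu)\cong\Col(\o_1,\mu)$ by Fact \ref{mcaloon}. Hence $\ro(\Lv')\cong\ro(T\times\Lv')$ there.

So, if $k$ is $\Lv'$-generic over $V[z]$, then $j$ lifts to $j:V\to M'=M[g][z][k]$.
We have $j\rs T=j(e)\circ(j\rs\mu)\circ e^{-1}\in M'$. Since $j(\theta)>\theta$ is regular in $M'$, the ordinal $\delta=\sup j[\theta]$ is less than $j(\theta)$.
Thus $\bigcup_{\gamma<\theta}j(z\rs\gamma)$ is a condition in $j(T)$. Forcing with $j(T)$ below it over $V[z][k]$, we lift $j$ to $V[z]$.
All these models have the same countable sequences of ordinals, so both forcing steps are $\sigma$-closed.
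Let $\R\in V[z]$ be their iteration.

Let $\vec q=\la q_\gamma:\gamma<\theta\ra\in V[z]$ be $\J$-coherent.
Since $|\J|\leq\fc<\chi$, we have $j(\J)=\J$.
Let $r$ be the $\delta$-th term of $j(\vec q\,)$.
For $i\in X_n$ and $\xi<\theta$ put $x(i)(\xi)=\zeta$ if $r(i)(j(\xi))=j(\zeta)$, and $x(i)(\xi)=0$ if there is no such $\zeta<\mu$.
For each $\gamma<\theta$, elementarity gives $j(q_\gamma(i))\subseteq r(i)$, and hence $q_\gamma(i)\subseteq x(i)$, for all $i$ outside a set from $\J$.
So $\R$ forces that $\vec q$ has a thread.

Let $K_0\times K_1$ be $\R\times\R$-generic over $V[z]$, and let $x_l\in V[z][K_l]$, $l<2$, be threads.
The sets $\{i:x_0(i)\rs\gamma\neq x_1(i)\rs\gamma\}$ belong to $\J$ and increase with $\gamma$.
The cofinality of $\theta$ is still uncountable, so they are eventually equal to some $N\in\J$.
Then $x_0$ and $x_1$ agree outside $N$, and by Fact \ref{easton}(b) their common restriction is in $V[z]$.
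Any extension of it to $X_n$ is a thread.
\end{pf}

\begin{te}\label{model}
Let $V$ be as in Proposition \ref{threads}, where $V_0$ satisfies {\rm GCH}. Then $V$ satisfies {\rm GCH} and the following.
For all $n,m\in\N$ and all pairs $\l,\k$ and $\l',\k'$ satisfying $(\ast)$, we have $\A_n(\l,\k)\cong\A_m(\l',\k')$ iff $\nu(\l,\k)=\nu(\l',\k')$ and
$$\cf(\l),\cf(\l')\leq\o_1\quad\text{or}\quad(\cf(\l)=\cf(\l')\text{ and }n=m).$$
\end{te}
\begin{pf}
The L\'evy collapse preserves GCH, so $\fh_n=\fc=\o_1$ and $\rho_n(\l)=\max\{\cf(\l),\o_1\}$ for all $n$.
The condition is sufficient by Theorem \ref{main}(b),(c).
Conversely, by Theorem \ref{main}(a) isomorphic algebras have the same invariants $\rho$ and $\nu$, and then $\A_n(\rho,\nu)\cong\A_m(\rho,\nu)$.
If $\rho>\o_1$, then $\cf(\l)=\cf(\l')=\rho$ and $\nu^{<\rho}=\nu$, so Proposition \ref{threads} and Theorem \ref{differ} give $n=m$.
\end{pf}

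We leave open whether it is consistent that $\A_n(\l,\k)\cong\A_m(\l,\k)$ for some $n\neq m$ with $\rho_n(\l)>\o_1$.

\end{document}
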